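\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[title]{appendix}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\rr}{\mathbf{r}}

\begin{document}

\title{\bf Solvable 3D Network Model and a Universal Disorder Bound for Strong Topological Insulator Transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a three-dimensional (3D), time-reversal symmetric network model whose clean phase diagram is exactly solvable. It has four nodes per unit cell, all of the kind used for the 2D quantum spin Hall transition, and it is a strong topological insulator precisely when its three couplings satisfy the triangle inequalities. The same network realizes the strong phases of classes AIII and DIII. We then treat disorder in an arbitrary periodic 3D network of class AII. For Gaussian link phases of variance $\sigma^2$, we prove that every clean strong topological insulator survives weak disorder and delocalizes at a critical strength with $0<\sigma_c^2\le\ln(2\Delta)$, where $\Delta$ is the maximal number of links at a node. The upper bound follows from a general obstruction: a strong topological insulator can exist only if a bond percolation problem fixed by the distribution of the phases is not subcritical. In particular, no network with uniformly random link phases is a strong topological insulator, whatever its node matrices are.
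\end{abstract}

\tableofcontents

\section{Introduction}

The Chalker-Coddington model \cite{CC} reduces the integer quantum Hall transition to a periodic array of scatterers joined by links with uniformly random phases. Its counterparts in other symmetry classes, including the quantum spin Hall network \cite{Obuse}, are standard tools for 2D topological transitions \cite{KOK}. In three dimensions there are networks for stacked quantum Hall layers \cite{CD} and for axion insulators \cite{Song}.

The first network with a strong time-reversal invariant topological insulator is due to Son and Raghu \cite{SR}. They identified this phase by evaluating the scattering invariant of \cite{FHA} numerically. They also found numerically that Gaussian link phases of increasing width turn it into a metal, much as in tight-binding simulations \cite{RN,KOI}, and that uniform phases remove it altogether. They left the construction of networks in classes DIII and AIII open. Localization has been proved for several unitary networks \cite{HJS,ABJ,JSW}. To our knowledge, however, neither the strong phase of a disordered 3D network nor its destruction has been established analytically. Nor is it known whether a better choice of nodes could withstand uniform phases, as the 2D topological phases do.

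We settle these questions here. In Sec.~\ref{sec:model} we fix the class of networks and build a member of it that is simpler than the model of \cite{SR}. In Sec.~\ref{sec:phase} we solve its clean phase diagram (Theorem~\ref{thm:clean}) and extend it to classes AIII and DIII. We then prove two results that hold for \textit{every} network in the class: an obstruction to strong topology in terms of the phase distribution alone (Theorem~\ref{thm:obs}), and the existence of a disorder-driven delocalization transition below a universal disorder strength (Theorem~\ref{thm:trans}). Sec.~\ref{sec:exp} bounds the critical exponent. The appendix contains the Green's function estimates.

\section{Model}
\label{sec:model}

\subsection{Review of time-reversal symmetric networks}

\subsubsection{Nodes and links}

A \textit{network} is built on a connected graph that is periodic under $\mathbb{Z}^3$, with finitely many nodes per unit cell and at most $\Delta$ links at a node. A link joins two distinct nodes whose cells differ by at most one in each coordinate. It carries one Kramers pair of counter-propagating modes. We call an end of a link a \textit{terminal}, and we collect the amplitudes that leave the nodes through the terminals in a vector $\psi$.

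Node $v$ maps incoming to outgoing amplitudes by a unitary matrix $S_v$, which is the same in every cell. In a basis in which time reversal exchanges the two modes of each terminal, the class AII condition is $S_v^T=-S_v$. Link $e$ converts the outgoing amplitudes at its two terminals into incoming ones by
\begin{equation}
X_e=w_e\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad w_e=e^{i\phi_e}.
\end{equation}
The $w_e$ are independent with a common law $\mu$, and $w_e=1$ in the clean network. The model of \cite{SR} has this form once matrices that are joined without an intervening random phase are merged into one node.

Put $S=\oplus_v S_v$ and $X=\oplus_e X_e$. Stationary states obey $S^\dagger\psi=X\psi$. We say that the clean network is \textit{gapped} if $S^\dagger-X$ has a bounded inverse.

For a finite region $\Lambda$, let $X_\Lambda$ retain the links with both ends in $\Lambda$. The remaining terminals of $\Lambda$ are \textit{open}. A wave $a$ injected at the open terminals gives
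\begin{equation}
K_\Lambda\psi=a,\qquad K_\Lambda=S^\dagger-X_\Lambda,\qquad G_\Lambda=K_\Lambda^{-1}.
\end{equation}
The two terms in $S^\dagger\psi=X_\Lambda\psi+a$ have disjoint supports. Taking norms gives current conservation,
\begin{equation}
\label{eq:current}
\|\psi|_{\rm open}\|=\|a\|,
\end{equation}
for every solution. The block of $G_\Lambda$ between open terminals is the scattering matrix of $\Lambda$.

\subsubsection{The strong invariant}

Throughout, $L\ge8$ is a multiple of four. Wrap $L\times L\times L$ cells into a torus. Twist the boundary conditions by multiplying the two entries of $X_e$ by $e^{\pm ik_x}$ on links that cross the seam between $x=L$ and $x=1$, and likewise for $y$. The \textit{sample} is obtained by removing the links between the layers $z=L$ and $z=1$. Its scattering matrix is
\begin{equation}
\mathbf{S}(k_x,k_y)=\begin{pmatrix}\rr&\mathbf{t}'\\ \mathbf{t}&\rr'\end{pmatrix},
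\end{equation}
where $\rr$ acts on the left lead, at $z=1$. All blocks have even size, and $\mathbf S$ is antisymmetric when $k_x,k_y\in\{0,\pi\}$.

Let $F(k)$, $0\le k\le\pi$, be a continuous family of invertible matrices that is antisymmetric at both ends. Define
\begin{equation}
\iota[F]=\frac{\Pf F(\pi)}{\Pf F(0)}\exp\Big(-\frac12\int_{k=0}^{k=\pi} d\ln\det F(k)\Big).
\end{equation}
Since $\Pf^2=\det$, this is a sign, and it is therefore invariant under homotopies of such families. The standard identities for determinants and Pfaffians give
\begin{equation}
\label{eq:iota}
\iota[F^{-1}]=\iota[F^\dagger]=\iota[F],\qquad \iota[F]=\iota[F_{11}]\,\iota[F/F_{11}],
\end{equation}
where $F_{11}$ is an invertible diagonal block and $F/F_{11}$ is its Schur complement. The strong invariant of \cite{FHA}, which is also the one used in \cite{SR}, is
\begin{equation}
Q=Q_0Q_\pi,\qquad Q_{k_x}=\iota[\rr(k_x,\cdot)].
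\end{equation}
A strong topological insulator has $Q=-1$.

\subsection{Overview}

The transfer matrix of a Chalker-Coddington node is a Lorentz boost in two space dimensions. In momentum space, one period of that network consists of a boost along a fixed axis and a boost along an axis that turns with the momentum. The transition occurs when the two cancel.

We add a third boost and let the two turning axes move in perpendicular planes, one with $p_x$ and the other with $p_y$. The period is then an element of $SL(2,\mathbb{C})$. If the boosts are ordered symmetrically, they can cancel only when all three are collinear. This happens at the four time-reversal invariant momenta, where the rapidities simply add. When one rapidity dominates, we expect a trivial or weak phase. When none does, we will find the strong phase. The general relation between networks and products of complex orthogonal matrices is described in \cite{Jian}.

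\subsection{3D network model}

Place two wires, labeled $1$ and $2$, at each $(x,y)$. They run along $z$, and each carries an amplitude $u$ moving to the right ($+z$) and an amplitude $d$ moving to the left. A node couples two wires. With Pauli matrices $\tau_i$ acting on this pair, and with the real rotation $O=e^{i\theta\tau_2}$, we take
\begin{equation}
\label{eq:node}
\begin{pmatrix}-d_{\rm left}\\ u_{\rm right}\end{pmatrix}=S(\beta,\theta)\begin{pmatrix}u_{\rm left}\\ d_{\rm right}\end{pmatrix},\qquad
S(\beta,\theta)=\begin{pmatrix}\tau_2\tanh\beta&-O^T\sech\beta\\ O\sech\beta&\tau_2\tanh\beta\end{pmatrix}.
\end{equation}
This is an antisymmetric unitary $4\times4$ matrix, as in the 2D network of \cite{Obuse}. A wire segment between two nodes is a link. With the sign convention of Eq.~\eqref{eq:node}, $X_e$ multiplies both modes by $w_e$ along their direction of motion. Solving for the amplitudes on the right gives
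\begin{equation}
\label{eq:transfer}
(u\pm d)_{\rm right}=e^{(\pm\beta+i\theta)\tau_2}(u\pm d)_{\rm left}.
\end{equation}
Thus if $u+d$ is transferred by a matrix $g$, then $u-d$ is transferred by $(g^\dagger)^{-1}$.

The model has three couplings $\beta_0,\beta_x,\beta_y>0$. The cell $(x,y,z)$ contains the following four nodes, from left to right:
\begin{enumerate}
\item $S(\beta_0/2,\pi/4)$ on wires $1$ and $2$ of $(x,y)$;
\item $S(\beta_y,0)$ on wire $1$ of $(x,y)$ and wire $2$ of $(x,y+1)$;
\item $S(\beta_0/2,-\pi/4)$ on wires $1$ and $2$ of $(x,y)$;
\item $S(\beta_x,0)$ on wire $1$ of $(x,y)$ and wire $2$ of $(x+1,y)$.
\end{enumerate}
There are eight links per cell, and $\Delta=4$. For comparison, the cell of \cite{SR} has eight wires and includes $8\times8$ scattering matrices.

\section{Phase Diagram}
\label{sec:phase}

\subsection{System without disorder}

At the four momenta $p\in\{0,\pi\}^2$, define the masses
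\begin{equation}
m(p)=\beta_0+\beta_x\cos p_x+\beta_y\cos p_y .
\end{equation}

\begin{theorem}
\label{thm:clean}
The clean model is gapped if and only if all four masses are nonzero. In that case the slowest decay rate along $z$ is $\min|m(p)|$ per cell, and for every $L$
\begin{equation}
Q=\sgn\prod_{\pm,\pm}(\beta_0\pm\beta_x\pm\beta_y).
\end{equation}
Hence $Q=-1$ exactly when each coupling is smaller than the sum of the other two.
\end{theorem}

\begin{proof}
At transverse momentum $p$, one period transfers $u+d$ by
\begin{equation}
g(p)=g_xB^\dagger g_yB,\qquad g_j=e^{\beta_j(\tau_2\cos p_j+\tau_1\sin p_j)},\qquad B=e^{(\beta_0/2+i\pi/4)\tau_2}.
\end{equation}
Both $g_x$ and $B^\dagger g_yB$ are positive with determinant one. The eigenvalues of $g$ are therefore $e^{\pm\lambda(p)}$ with $\lambda\ge0$. Write $c_j=\cosh\beta_j$ and $s_j=\sinh\beta_j$. Since $B^\dagger\tau_1B=-\tau_3$,
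\begin{equation}
B^\dagger g_yB=e^{\beta_0\tau_2}(c_y+s_y\tau_2\cos p_y)-s_y\tau_3\sin p_y .
\end{equation}
Multiplying by $g_x$ and taking half the trace gives
\begin{equation}
\cosh\lambda=c_0c_xc_y+s_0s_xc_y\cos p_x+s_0c_xs_y\cos p_y+c_0s_xs_y\cos p_x\cos p_y .
\end{equation}
The right side is affine in each cosine, so it is minimal at some $p\in\{0,\pi\}^2$. There $g=e^{m(p)\tau_2}$. Thus $\min\lambda=\min|m|$. A Bloch state exists exactly when $\lambda$ vanishes somewhere, which proves the first two claims.

If no wave enters from the right, the amplitudes in the left lead satisfy $g^L(u+d)=(g^\dagger)^{-L}(u-d)$. Hence
\begin{equation}
\label{eq:refl}
\rr(p)=\frac{H-1}{H+1},\qquad H=(g^L)^\dagger g^L .
\end{equation}
The matrix $H$ is positive, has determinant one, and has an eigenvalue at least $e^{2L\lambda}>1$. So $\rr(p)$ is Hermitian and traceless, with $\det\rr(p)<0$. The determinant of the full reflection matrix is then real and of constant sign, so $Q_{k_x}$ is the sign of $\Pf\rr(k_x,\pi)/\Pf\rr(k_x,0)$.

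We evaluate each Pfaffian in the Fourier basis, as in \cite{Kitaev}, relative to that of the matrix which equals $\tau_2$ at every site. A pair of distinct momenta $\{p,-p\}$ contributes $\det\rr(p)/\det\tau_2>0$. A momentum $p\in\{0,\pi\}^2$ contributes $\tanh(Lm(p))$. As $L$ is even, all four such momenta occur at twist $(0,0)$ and none occurs at the other three twists. Therefore $Q_\pi=1$ and $Q_0=\sgn\prod m(p)$.

Finally, at most one mass can be negative unless $\beta_x$ or $\beta_y$ exceeds the sum of the other two couplings, in which case exactly two are. Exactly one is negative precisely when the triangle inequalities hold.
\end{proof}

The strong phase borders on three others. For $\beta_0>\beta_x+\beta_y$ all masses are positive and the insulator is trivial. For $\beta_y>\beta_0+\beta_x$, a sample one cell wide has $Q_{k_x}=\sgn[m(k_x,0)m(k_x,\pi)]=-1$ at both $k_x=0$ and $k_x=\pi$, which identifies a weak topological insulator \cite{FHA}. The region $\beta_x>\beta_0+\beta_y$ is the weak phase with $x$ and $y$ exchanged.

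The same model covers two further symmetry classes. Eq.~\eqref{eq:refl} used only the block form $g\oplus(g^\dagger)^{-1}$ of the transfer matrix, and the resulting condition $\rr=\rr^\dagger$ is chiral symmetry. If we keep $w_e=1$ and make the parameters $\beta,\theta$ of the nodes random, both chiral and time-reversal symmetry hold, and the class is DIII. If instead we use links with entries $e^{i\phi_e}$ and $-e^{-i\phi_e}$, each link multiplies $u+d$ and $u-d$ by the same phase. Only chiral symmetry survives, and the class is AIII.

In both classes the strong invariant is the Chern number of $\rr$ \cite{FHA}. To compute it in the clean model, multiply all couplings by $\epsilon\to0$, which keeps the gap open. Then
\begin{equation}
\rr(p)=\epsilon L\big[(\beta_0+\beta_x\cos p_x+\beta_y\cos p_y)\tau_2+\beta_x\tau_1\sin p_x-\beta_y\tau_3\sin p_y\big]+O(\epsilon^2).
\end{equation}
Counting the preimages of the directions $\pm\tau_2$ gives, up to an overall sign,
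\begin{equation}
\frac12\sum_{p\in\{0,\pi\}^2}\cos p_x\cos p_y\,\sgn m(p).
\end{equation}
This has modulus one when the triangle inequalities hold and is zero otherwise. For large $L$ it is unchanged by sufficiently small bounded disorder of either kind. Indeed, Appendix~\ref{app:gap} and the first step in the proof of Lemma~\ref{lem:rigid} below do not use time reversal, and they keep $\rr$ invertible as the disorder is turned on. We have thus obtained the DIII and AIII networks asked for in \cite{SR}.

\subsection{Adding disorder}

\subsubsection{Overview}

From now on the network is an arbitrary one in class AII. The physical reason for an upper bound on the disorder is simple. A line of $\pi$ flux in a strong topological insulator binds a helical mode \cite{RGF}. In a network, such a line is made by reversing the signs of the $w_e$ on a half-plane. If the disorder is so strong that this change cannot be detected, a typical sample already conducts and is not an insulator. The argument is related to the use of statistical symmetries to forbid localization on surfaces \cite{RKS,FHEA}. Here the relevant symmetry is a change of boundary conditions, and it holds only asymptotically.

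To measure how visible a sign change is, let $\bar\mu$ be the average of $\mu$ and its image under $w\to-w$. Write
\begin{equation}
d\mu=(1+\rho)\,d\bar\mu,\qquad \eta=\int\rho^2\,d\bar\mu ,
\end{equation}
where $\rho(-w)=-\rho(w)$ and $|\rho|\le1$. The clean network has $\eta=1$, and uniform phases have $\eta=0$. Let $p_c$ be the bond percolation threshold of the graph. Counting self-avoiding paths gives $p_c\ge1/(\Delta-1)$.

We also need a precise notion of an insulator. Let $\Lambda_\ell(n)$ be the cube of cells within maximum-norm distance $\ell$ of the cell $n$. Put
\begin{equation}
\gamma_\ell(n)=\|1_n\,G_{\Lambda_\ell(n)}\,1_{\rm open}\|,\qquad f(\ell)=\EE\big[\min(1,\gamma_\ell)^{1/12}\big].
\end{equation}
Thus $\gamma_\ell$ is the largest amplitude that a unit incoming wave can produce at the center. We set $\gamma_\ell=\|G\|=\infty$ if $K$ is singular. The network is \textit{localized} if $f$ decays faster than every power. This is implied by exponential decay of any fractional moment of $\gamma_\ell$.

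A configuration $\omega=(w_e)$ on the torus is \textit{regular} if, for every cell $n$,
\begin{equation}
\label{eq:regular}
\|G_{\Lambda_{L/4}(n)}\|\le L^8,\qquad \gamma_{L/4}(n)\le L^{-13}.
\end{equation}
The precise powers are a matter of convenience. Let $\varepsilon_L$ be the probability that $\omega$ is not regular. Lemma~\ref{lem:msa} will show that localization implies $\varepsilon_L\to0$ when $\phi_e$ has a bounded density. Lemma~\ref{lem:rigid} will show that $Q$ is well defined for regular $\omega$. We call the ensemble a \textit{strong topological insulator} if $\PP(\omega\text{ regular},\,Q=-1)\to1$.

\begin{theorem}
\label{thm:obs}
For any network and any law $\mu$ with $\eta<p_c$, there are $C,c>0$, depending only on the graph and on $\eta$, such that
\begin{equation}
\PP(\omega\text{ regular},\,Q=-1)\le3\varepsilon_L+Ce^{-cL}.
\end{equation}
In particular, the ensemble is not a strong topological insulator.
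\end{theorem}

\begin{theorem}
\label{thm:trans}
Let the clean network be gapped, with $Q=-1$ for all large $L$. Let the $\phi_e$ be Gaussian with mean zero and variance $\sigma^2$. There is a critical strength $\sigma_c$ with
\begin{equation}
0<\sigma_c\le\sqrt{\ln(2\Delta)},\qquad \eta(\sigma_c)\ge p_c,
\end{equation}
such that:
\begin{itemize}
\item[(i)] For $0<\sigma<\sigma_c$ the network is a strong topological insulator, and $f(\ell)\le e^{-c\ell^{1/4}}$ for large $\ell$, with $c=c(\sigma)>0$.
\item[(ii)] At $\sigma=\sigma_c$ it is delocalized: $f(\ell)\ge c\,\ell^{-10}$ for all $\ell\ge1$, with $c>0$.
\end{itemize}
\end{theorem}

By Theorem~\ref{thm:clean}, Theorem~\ref{thm:trans} applies to our model whenever the triangle inequalities hold, with $\sigma_c\le\sqrt{\ln8}<1.45$. It applies to the model of \cite{SR} given the clean phase diagram computed there, and the value $\sigma_c\approx0.51$ reported there respects the bound. Theorem~\ref{thm:obs} needs no such input. It shows that the loss of the strong phase at uniform disorder, observed in \cite{SR}, occurs in every network.

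\subsubsection{Rigidity of the invariant}

The key fact is that the invariant of a regular sample can be read off from either half. The left half consists of the layers $z\le L/2$, and the right half of the layers $z>L/2$. A link belongs to a half if both of its ends do.

\begin{lemma}
\label{lem:rigid}
For regular $\omega$, the matrices $\rr$ and $\rr'$ exist and are invertible at every twist. If two regular configurations agree on the left half, or agree on the right half, they have the same $Q_0$ and the same $Q_\pi$.
\end{lemma}

\begin{proof}
\textit{Step 1: no wave reaches the middle.} Inside a cube, a twist can be removed by a phase that is constant on each cell. So Eq.~\eqref{eq:regular} holds at every twist. Suppose $(S^\dagger-X)\psi=j$ on the torus. Restrict this equation to $\Lambda=\Lambda_\ell(n)$ and treat the waves from outside as a source. This gives
\begin{equation}
\label{eq:local}
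\|\psi(n)\|\le\|G_\Lambda\|\,\|j|_\Lambda\|+\gamma_\ell(n)\,\|\psi|_{\Lambda_{\ell+1}(n)\setminus\Lambda}\| .
\end{equation}
Take $\ell=L/4$ and sum the squares over $n$. We find $\|\psi\|\le L^{3/2}(L^8\|j\|+L^{-13}\|\psi\|)$, and so $\|\psi\|\le2L^{19/2}\|j\|$.

Now let $\psi$ solve the equation of the sample with incoming wave $a$. Restoring the removed links, we see that $\psi$ solves the torus equation with a source supported on the layers $1$ and $L$. By Eq.~\eqref{eq:current}, this source has $\|j\|\le2\|a\|$. The case $a=0$ shows that $K$ is invertible for the sample.

Cubes centered on the layers $L/2$ and $L/2+1$ miss the source, so Eq.~\eqref{eq:local} gives $\|\psi(n)\|\le4L^{-7/2}\|a\|$ there. On these two layers together, $\psi$ has norm at most $\|a\|/10$. Applying Eq.~\eqref{eq:current} to each half yields $\|\mathbf t\|,\|\mathbf t'\|\le1/10$. All singular values of $\rr$ and $\rr'$ therefore exceed $0.99$.

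\textit{Step 2: the far half does not matter.} Let two regular configurations agree on the left half, and send the same wave $a$ into both from the left. The difference of the two solutions satisfies the equation of the left half. Its incoming wave enters only from the middle and has norm at most $\|a\|/5$. By Eq.~\eqref{eq:current}, the two matrices $\rr$ differ by at most $1/5$ in norm, at every twist. The straight line between them stays invertible, so they have the same $\iota$. In the same way, $\iota[\rr']$ is fixed by the right half.

\textit{Step 3: the two leads agree.} It remains to show that $\iota[\rr]=\iota[\rr']$. Let $I$ be the set of terminals of the sample that are not open. Jacobi's identity gives $\det K_{II}=\det K\det\mathbf S\ne0$, and $\mathbf S^{-1}=K/K_{II}$.

The matrix $S^\dagger-sX_\Lambda$ is invertible for $0\le s<1$ because $\|X_\Lambda\|\le1$, and for $s=1$ by Step 1. Hence $\iota[K]=\iota[S^\dagger]=1$. Similarly, $s(S^\dagger)_{II}-X_{II}$ connects $K_{II}$ to the unitary matrix $-X_{II}$. A link contributes $-1$ to $\iota[-X_{II}]$ if it crosses the $y$-seam, and $+1$ otherwise. The number of crossing links is a multiple of $L$, so $\iota[K_{II}]=1$.

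By Eq.~\eqref{eq:iota}, $\iota[\mathbf S]=1$. Unitarity gives $\mathbf S/\rr=(\rr'^{\dagger})^{-1}$, and a second use of Eq.~\eqref{eq:iota} gives $\iota[\rr]\,\iota[\rr']=1$.
\end{proof}

Lemma~\ref{lem:rigid} implies self-averaging. Let $q(\omega)$ stand for either $Q_0$ or $Q$ on regular configurations, and put $q=0$ on the others. Let $P_\pm=\PP(q=\pm1)$. Draw $\omega$ and $\omega'$ independently, and form $\omega''$ from the left half of $\omega$ and the remaining links of $\omega'$. It has the same law as $\omega$. If all three are regular, then $q(\omega)=q(\omega'')=q(\omega')$. Hence $2P_+P_-\le\varepsilon_L$. Since $\max P_\pm\ge(1-\varepsilon_L)/2$,
\begin{equation}
\label{eq:selfav}
\min(P_+,P_-)\le\frac{\varepsilon_L}{1-\varepsilon_L}.
\end{equation}

\subsubsection{Strong disorder}

We now prove Theorem~\ref{thm:obs}. A \textit{gauge transformation} assigns a sign $s_v$ to each node and replaces $w_e$ by $s_vs_{v'}w_e$ on the link joining $v$ and $v'$. It conjugates $K$ and $\rr$ by diagonal sign matrices that do not depend on the twist. It therefore preserves regularity and $Q_0$.

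Let $\omega^\pi$ be $\omega$ with the signs reversed on all links that cross the $x$-seam. Then $\omega^\pi$ is regular exactly when $\omega$ is, and $Q_\pi(\omega)=Q_0(\omega^\pi)$. Define
\begin{equation}
\delta_L=\sup_{E\text{ gauge invariant}}\big|\PP(\omega\in E)-\PP(\omega^\pi\in E)\big| .
\end{equation}
If $\omega$ is regular and $Q=-1$, then one of $Q_0(\omega)$ and $Q_0(\omega^\pi)$ takes the less likely value of $Q_0$. By Eq.~\eqref{eq:selfav}, this has probability at most $2\varepsilon_L/(1-\varepsilon_L)+\delta_L$. Thus
\begin{equation}
\label{eq:master}
\PP(\omega\text{ regular},\,Q=-1)\le3\varepsilon_L+\delta_L ,
\end{equation}
the inequality being trivial when $\varepsilon_L>1/3$.

To bound $\delta_L$, we view it as an inference problem. Draw $h$ and all the $s_v$ as independent fair signs. Put $\chi_e=h\,s_vs_{v'}$ on links that cross the $x$-seam and $\chi_e=s_vs_{v'}$ on the others. Observe $Y_e=\chi_ew_e$. Given $h=+1$ or $h=-1$, the data $Y$ are a random gauge transform of $\omega$ or $\omega^\pi$, respectively. So $\delta_L$ is at most the total variation distance between these two laws of $Y$, which is $\EE|\EE[h|Y]|$. Hence
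\begin{equation}
\delta_L^2\le\EE\big[\EE[h|Y]^2\big].
\end{equation}

We estimate the right side by the information-percolation method of \cite{AB,PW}. We include the argument because $h$ is a winding sign and not a pair of spins. Fix a link $e$, and let $\langle\cdot\rangle$ denote the expectation conditioned on the observations from all other links. Given $\chi_e$, the law of $Y_e$ is $(1+\chi_e\rho)\,d\bar\mu$. By Bayes' rule and the oddness of $\rho$, the conditional mean of $\EE[h|Y]^2$ is
\begin{equation}
\int\frac{(\langle h\rangle+\rho\langle h\chi_e\rangle)^2}{1+\rho\langle\chi_e\rangle}\,d\bar\mu
=\langle h\rangle^2+D^2\int\frac{\rho^2\,d\bar\mu}{1-\rho^2\langle\chi_e\rangle^2}
\le\langle h\rangle^2+\frac{\eta D^2}{1-\langle\chi_e\rangle^2},
\end{equation}
where $D=\langle h\chi_e\rangle-\langle h\rangle\langle\chi_e\rangle$. If $\langle\chi_e\rangle^2=1$, the terms containing $D$ are absent.

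The last expression is the exact value for a different observation, which reveals $\chi_e$ with probability $\eta$ and reveals nothing otherwise. We may therefore replace the observations one link at a time by ones of this kind without decreasing $\EE[\EE[h|Y]^2]$.

After all replacements, the revealed links form a bond percolation with parameter $\eta$. If they contain a cycle that crosses the $x$-seam an odd number of times, $h$ is determined. If they do not, a change of $h$ can be compensated by a change of the $s_v$, and $h$ remains a fair sign. A cycle of the first kind connects some node to distance $L/4$. Thus
\begin{equation}
\label{eq:perc}
\delta_L^2\le CL^3\max_v\PP_\eta(v\text{ is connected to distance }L/4).
\end{equation}
For $\eta<1/(\Delta-1)$, the probability is exponentially small by counting self-avoiding paths. For all $\eta<p_c$, we use the theorem that the size of a subcritical Bernoulli percolation cluster on a quasi-transitive graph has an exponential tail \cite{AV}. Eqs.~\eqref{eq:master} and \eqref{eq:perc} prove Theorem~\ref{thm:obs}. \qed

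Eq.~\eqref{eq:master} holds for every $\mu$, and it says that a strong topological insulator requires $\delta_L\to1$. The posterior law of the $s_v$ is a random-bond Ising model with $\tanh J_e=\rho(Y_e)$, which lies on the Nishimori line \cite{Nishimori}. Strong topology is therefore possible only where this model can tell periodic from antiperiodic boundary conditions. The same type of condition sets the threshold of the toric code \cite{DKLP}. The proof also does not require $\mu$ to have a density. For example, links with $w_e=-1$ with probability $p$ and $w_e=1$ otherwise have $\eta=(1-2p)^2$.

\subsubsection{The disorder-driven transition}

We need a finite-size criterion for localization, which is proved in Appendix~\ref{app:msa}. Suppose that $\phi_e$ modulo $2\pi$ has a density at most $W/2\pi$.

\begin{lemma}
\label{lem:msa}
There are constants $C_0,C$, depending only on the graph, with the following property. Put $\Phi(\ell)=C_0W^2\ell^{10}f(\ell)$. If $\Phi(\ell_0)\le e^{-\zeta\ell_0^{1/4}}$ for some $\ell_0\ge1$ and $\zeta>0$, then for $\ell\ge5\ell_0$ and $L\ge20\ell_0$,
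\begin{equation}
f(\ell)\le e^{-\zeta\ell^{1/4}/2},\qquad \varepsilon_L\le L^5e^{-\zeta L^{1/4}/3}+CWL^{-2}.
\end{equation}
\end{lemma}

So the network is localized exactly when $\Phi(\ell)<1$ for some $\ell$. We now prove Theorem~\ref{thm:trans}. Its logic, in which a change of an index forces delocalization, follows that of \cite{GKS} for Landau levels. Write $\phi_e=\sigma\xi_e$ with fixed standard Gaussians $\xi_e$. We may take $W=1+\sqrt{2\pi}/\sigma$.

\textit{The localized set is open.} For $\sigma>0$ the Green's function of a cube exists almost surely, by Eq.~\eqref{eq:wegner}. By dominated convergence, $f(\ell)$ is continuous in $\sigma$ and in the node matrices. Lemma~\ref{lem:msa} then shows that the localized parameters form an open set, and that $\varepsilon_L\to0$ uniformly on its compact subsets.

\textit{Weak disorder is localized.} Appendix~\ref{app:gap} provides $\kappa>0$ such that $\|G\|\le C$ and $\gamma_\ell\le Ce^{-c\ell}$ in any cube where all $|\phi_e|\le\kappa$. Hence
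\begin{equation}
f(\ell)\le Ce^{-c\ell}+C\ell^3e^{-c/\sigma^2}.
\end{equation}
Take $\ell_0=\lceil1/\sigma\rceil$, so that $W\le C\ell_0$. There is $\sigma_0\in(0,1]$ such that Lemma~\ref{lem:msa} applies with $\zeta=1$ for all $0<\sigma\le\sigma_0$.

For $L\ge20\ell_0$ we obtain $\varepsilon_L\le L^5e^{-L^{1/4}/3}+C/L$. For $L<20\ell_0$ we have $\sigma\le40/L$. In that case all phases on the torus are smaller than $\kappa$ except with probability $CL^3e^{-cL^2}$, and such configurations are regular for large $L$. Thus $\varepsilon_L\to0$ uniformly on $[0,\sigma_0]$, including the clean point.

\textit{The invariant cannot change without delocalization.} Fix $L$ and consider a path of parameters along which $\varepsilon_L\le1/10$. By Eq.~\eqref{eq:selfav}, at each point one value of $Q$ is taken on regular configurations with probability above $3/4$, and the other with probability at most $1/9$.

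At a regular configuration, $K$ and $\rr$ are invertible for all twists. So, for fixed $\xi_e$, the value of $Q$ is unchanged by a sufficiently small change of the parameters. At nearby points of the path the likely value therefore keeps probability above $1/2$. The unlikely value has probability at most $1/9+1/10$. Hence the likely value is constant along the path.

Now define $\sigma_c$ as the supremum of all $\sigma$ such that the network is localized throughout $(0,\sigma]$. We have $\sigma_c\ge\sigma_0$. For $\sigma<\sigma_c$, we apply the preceding step to the path $[0,\sigma]$ with $L$ large. The likely value is the clean value $-1$, and its probability tends to one by Eq.~\eqref{eq:selfav}. This proves (i).

\textit{The upper bound.} By (i) and Theorem~\ref{thm:obs}, $\eta(\sigma)\ge p_c$ for all $\sigma<\sigma_c$. Put $x=e^{-\sigma^2}$. The density of $\phi_e$, multiplied by $2\pi$, is $1+2\sum_{n\ge1}x^{n^2/2}\cos n\phi$. The function $\rho$ is the ratio of the odd harmonics to the even ones. By Parseval's identity, for $x\le1/4$,
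\begin{equation}
\eta\le\frac{2(x+x^9+x^{25}+\cdots)}{1-2(x^2+x^8+\cdots)}\le\frac{2x}{1-3x^2}.
\end{equation}
For $x\le1/(2\Delta)$, this is at most $1/(\Delta-\frac{3}{4\Delta})<1/(\Delta-1)\le p_c$. Hence $\sigma_c^2\le\ln(2\Delta)$, and $\eta(\sigma_c)\ge p_c$ by continuity.

Since the localized set is open, it does not contain $\sigma_c$. So $\Phi(\ell)\ge1$ for all $\ell$ at $\sigma_c$, which is (ii). \qed

The proof also gives the transitions driven by the couplings of our model. Choose one gapped set of couplings that satisfies the triangle inequalities and one that does not. For small $\sigma>0$ both are localized, with $Q=-1$ and $Q=+1$ respectively. Every continuous path between them at that $\sigma$ then contains a point at which $f(\ell)\ge c\,\ell^{-10}$ for all $\ell$.

\section{Critical Exponent from the Finite-size Criterion}
\label{sec:exp}

The lower bound at $\sigma_c$ constrains the approach to the transition, by the argument of Chayes, Chayes, Fisher and Spencer \cite{CCFS}. For $\sigma<\sigma_c$, let $\ell_*(\sigma)$ be the largest $\ell$ with $f_\sigma(\ell)>\ell^{-21}$. It is finite by Theorem~\ref{thm:trans}, and it measures the scale at which localization sets in.

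For one link, the likelihood ratio of the Gaussians of widths $\sigma_c$ and $\sigma$ has second moment
\begin{equation}
\frac{\sigma^2}{\sigma_c\sqrt{2\sigma^2-\sigma_c^2}}=1+O\big((\sigma-\sigma_c)^2\big)
\end{equation}
under the latter. A cube has $O(\ell^3)$ links, and $f$ is the mean of a variable with values in $[0,1]$. The Cauchy-Schwarz inequality therefore gives, for $\sigma$ near $\sigma_c$,
\begin{equation}
f_\sigma(\ell)\ge f_{\sigma_c}(\ell)^2\,e^{-C\ell^3(\sigma-\sigma_c)^2}\ge c\,\ell^{-20}e^{-C\ell^3(\sigma-\sigma_c)^2}.
\end{equation}
Choosing $\ell=\lfloor(\sigma_c-\sigma)^{-2/3}\rfloor$, we find that close to the transition
\begin{equation}
\ell_*(\sigma)\ge(\sigma_c-\sigma)^{-2/3}-1 .
\end{equation}
This length thus diverges, with exponent $\nu\ge2/3$ if it follows a power law. The numerical estimate $\nu\approx1.31$ of \cite{SR} is consistent with the bound.

\section{Conclusion}

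We gave a 3D network of quantum spin Hall nodes whose strong, weak and trivial phases can be located exactly, and which also serves for classes AIII and DIII. For a general class AII network, we proved that a clean strong phase is stable against weak Gaussian disorder and ends in a delocalization transition at finite disorder. The node matrices enter the upper bound on that disorder nowhere. Uniform phases, which are the standard choice for 2D networks, exclude the strong phase in every 3D network of this kind.

Several questions remain. Our delocalization result is a power-law lower bound at $\sigma_c$. We have not proved that an interval of metallic behavior follows, as the numerics of \cite{SR} indicate, and we have not determined the value of $\nu$. We also do not know whether networks of large degree can attain the growth $\sigma_c^2\sim\ln\Delta$, or whether a bound independent of $\Delta$ holds. Finally, the flux in class AIII is continuous, and it would be interesting to find the corresponding obstruction there.

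\begin{appendices}
\section{More on Green's Functions of Finite Networks}

We adapt three standard tools for random Schr\"odinger operators to networks with open terminals: the Wegner estimate \cite{Wegner}, the Combes-Thomas estimate \cite{CT}, and multiscale analysis \cite{FS,vDK}. Write $V=X_\Lambda S$. Then $\|V\|\le1$ and $G_\Lambda=S(1-V)^{-1}$.

\subsection{A bound on resonances}

Suppose that $\Lambda$ has $N$ terminals and the density of $\phi_e$ is at most $W/2\pi$. We claim that for $T\ge1$,
\begin{equation}
\label{eq:wegner}
\PP(\|G_\Lambda\|\ge T)\le4WN/T .
\end{equation}
Put $V'=(1-1/T)V$ and $R=(1-V')^{-1}$. Then
\begin{equation}
M:=R+R^\dagger-1=R^\dagger(1-V'^\dagger V')R\ge R^\dagger R/T .
\end{equation}
If $\|G_\Lambda\|\ge T$, some unit vector has $\|(1-V)\psi\|\le1/T$. Then $\|(1-V')\psi\|\le2/T$, so $\|R\|\ge T/2$ and $\Tr M\ge T/4$.

On the other hand, $R=1+V'R$. For an open terminal $i$, row $i$ of $V'$ vanishes and $M_{ii}=1$. For a terminal $i$ of an internal link $e$, the entry $R_{ii}$ is analytic in $w_e$ on the closed unit disk and equals $1$ at $w_e=0$. The average of $M_{ii}$ over a uniform $\phi_e$ is therefore $1$. Since $M_{ii}\ge0$, we get $\EE M_{ii}\le W$. Markov's inequality gives Eq.~\eqref{eq:wegner}.

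\subsection{Networks close to a gapped one}
\label{app:gap}

Let $U_0=XS$ be the unitary operator of a gapped clean network. For some $\kappa>0$,
\begin{equation}
\operatorname{Re}(1-U_0)=\tfrac12(1-U_0)^\dagger(1-U_0)\ge2\kappa .
\end{equation}
The clean matrix $V_0$ of a cube is the compression of $U_0$, so it obeys the same lower bound. If $\|V-V_0\|\le\kappa$, which holds when all $|\phi_e|\le\kappa$, then $\operatorname{Re}(1-V)\ge\kappa$. Hence $\|G_\Lambda\|\le1/\kappa$.

Now conjugate $V$ by $e^{\alpha\,\mathrm{dist}}$, where dist is the distance from the central cell. This commutes with $S$, and each link changes the distance by at most one. So $V$ changes by at most $e^\alpha-1$ in norm. With $e^\alpha=1+\kappa/2$, the conjugated Green's function has norm at most $2/\kappa$. The open terminals lie at distance $\ell$, and therefore $\gamma_\ell\le(2/\kappa)e^{-\alpha\ell}$.

\subsection{Proof of the finite-size criterion}
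\label{app:msa}

Let $\ell'\ge5\ell$, and let $\Sigma$ be the shell of cells at distance $2\ell+1$ from the origin. Send a unit wave into $\Lambda_{\ell'}(0)$. Eq.~\eqref{eq:local} bounds the amplitude at the origin by $\gamma_\ell(0)$ times the norm of the solution on $\Lambda_{2\ell}(0)$. That norm is at most $\|G_{\Lambda_{2\ell}}\|$ times the norm on $\Sigma$. For $n\in\Sigma$, the cube $\Lambda_\ell(n)$ misses the open terminals of $\Lambda_{\ell'}(0)$, so Eq.~\eqref{eq:local} applies once more. Altogether,
\begin{equation}
\gamma_{\ell'}(0)\le\gamma_\ell(0)\,\|G_{\Lambda_{2\ell}}\|\,\|G_{\Lambda_{\ell'}}\|\sum_{n\in\Sigma}\gamma_\ell(n).
\end{equation}

By Eq.~\eqref{eq:wegner}, all $O(\ell^2)$ Green's functions involved have norm at most $T$, except with probability $CW\ell'^5/T$. When they do, $\gamma_\ell\le T\min(1,\gamma_\ell)$. With $y_\ell=\min(1,\gamma_\ell)^{1/12}$, we then have
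\begin{equation}
y_{\ell'}(0)\le T^{1/3}\,y_\ell(0)\sum_{n\in\Sigma}y_\ell(n).
\end{equation}
The cubes $\Lambda_\ell(0)$ and $\Lambda_\ell(n)$ are disjoint, so $y_\ell(0)$ and $y_\ell(n)$ are independent. Thus
\begin{equation}
f(\ell')\le C\ell^2T^{1/3}f(\ell)^2+CW\ell'^5/T .
\end{equation}
Choose $T=f(\ell)^{-3/2}$, or let $T\to\infty$ if $f(\ell)=0$. This yields
\begin{equation}
\label{eq:rec}
f(\ell')\le C_1W\ell'^5f(\ell)^{3/2}\qquad(\ell'\ge5\ell),
\end{equation}
where $C_1\ge1$ depends only on the graph.

Set $C_0=(5^{15}C_1)^2$. Eq.~\eqref{eq:rec} becomes $\Phi(5\ell)\le\Phi(\ell)^{3/2}$. Since $5^{1/4}<3/2$, the hypothesis of Lemma~\ref{lem:msa} propagates: $\Phi(\ell)\le e^{-\zeta\ell^{1/4}}$ for every $\ell=5^j\ell_0$. Given $\ell'\ge5\ell_0$, pick such an $\ell$ with $5\ell\le\ell'<25\ell$. Eq.~\eqref{eq:rec} then gives
\begin{equation}
f(\ell')\le\Phi(\ell)^{3/2}\le e^{-\zeta\ell'^{1/4}/2}.
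\end{equation}
Finally, a union bound over the $L^3$ cubes in Eq.~\eqref{eq:regular}, with Markov's inequality and Eq.~\eqref{eq:wegner}, gives
\begin{equation}
\varepsilon_L\le L^3\big[L^{13/12}f(L/4)+CWL^{-5}\big].
\end{equation}
This proves Lemma~\ref{lem:msa}. \qed
\end{appendices}

\end{document}
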